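\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{\textbf{Positive-definite solutions to the SU($\cN$) self-dual Yang--Mills equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the SU($\cN$) self-dual Yang--Mills equation on $\R^4$ has to be positive-definite.
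We study this property for Cauchy matrix solutions of arbitrary size $\cN$ and arbitrary number $N$ of poles.
In the Hermitian reduction, the number of negative eigenvalues of the solution equals the signature of the
dressed Cauchy matrix. Globally, we prove a rigidity theorem. If an $N$-pole solution, with arbitrary free
functions, is gauge equivalent on some ball to a smooth SU($\cN$) field on $\R^4$, then that field is an
instanton of charge at most $N^2$ and the solution is rational. It follows that no nonconstant plane-wave
soliton is globally regular and unitary. A main tool is a sharp inequality, valid for all positive-definite
solutions on $\R^4$, which bounds the action by the growth of Yang's matrix.

\begin{description}
\item[Keywords:] self-dual Yang--Mills equation, Cauchy matrix approach, positive definiteness, instanton,
Liouville theorem
\end{description}
\end{abstract}

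\section{Introduction}\label{sec-1}

In Yang's formulation \cite{Yang,BFNY}, the SU($\cN$) self-dual Yang--Mills (SDYM) equation reads
\begin{equation}\label{SDYM}
 (J_{\bar y}J^{-1})_y+(J_{\bar z}J^{-1})_z=0 .
\end{equation}
Here $J$ is an $\cN\times\cN$ matrix function of $x=(y,z)\in\C^2=\R^4$, and a bar denotes complex conjugation.
For an SU($\cN$) gauge field one needs $J$ to be Hermitian, of determinant one and positive-definite.
We call $J$ a \emph{regular SU($\cN$) solution} if it is smooth and has these three properties on all of $\R^4$.

Extending the SU(2) construction of \cite{LQYZ}, Li, Qu and Zhang \cite{LQZ} derived plane-wave solitons of
\eqref{SDYM} from two Sylvester equations, called asymmetric and symmetric. They addressed the first two
properties in general and left the third open. Their one-soliton solution in the asymmetric scheme is
indefinite, and for $\cN=2$ they found domains of positivity of some one- and two-soliton solutions.
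Later work has enlarged the scheme and related it to Darboux transformations \cite{LZ,Li-a},
and has realized the ADHM connection as a subquotient of a Darboux solution of larger size \cite{Li-b}.
Regular unitary solitons are plentiful in split signature \cite{McL}. In Euclidean signature,
Hamanaka and Huang \cite{HH} noted that their one-soliton wall is not unitary, whereas the dressing method of
Belavin and Zakharov \cite{BZ} does produce instantons. To our knowledge it has not been decided whether more
poles, a larger $\cN$, multiple eigenvalues or other free functions can give a regular solution of infinite action.

The aim of this paper is to answer both the local and the global question, for all $\cN$ and any number $N$ of poles.
\begin{itemize}
\item[(i)] In the Hermitian reduction, which contains the asymmetric scheme, a solution is positive-definite
exactly where its dressed Cauchy matrix has signature zero (Theorem \ref{T-inertia}).
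\item[(ii)] Every regular SU($\cN$) solution that is locally gauge equivalent to an $N$-pole solution has finite
action, and its instanton number is at most $N^2$ (Theorem \ref{T-rigid}). No growth condition is imposed on the
free functions.
\item[(iii)] No nonconstant plane-wave solution of either scheme of \cite{LQZ} is gauge equivalent, even on a
small ball, to a regular SU($\cN$) solution (Theorem \ref{T-plane}).
\end{itemize}
The proof of (ii) has two steps. A wave function that is polynomial in the spectral parameter forces $J$ to grow at
most polynomially in $x$, in a suitable gauge. Polynomial growth in turn forces finite action, because every
positive-definite solution on $\R^4$ has normalized action
\begin{equation}\label{intro-ineq}
 Q(J)\le \frac18\,\liminf_{\rho\to\infty}\frac{\langle\tr(\log J)^2\rangle_\rho}{(\log\rho)^2},
\end{equation}
where $\langle\cdot\rangle_\rho$ is the mean over the sphere $|x|=\rho$ (Theorem \ref{T-growth}).
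The constant $1/8$ is optimal.

The sections are arranged in the following way. Section \ref{sec-2} sets up the Cauchy matrix schemes, and
Section \ref{sec-3} treats pointwise positivity. The two growth estimates are proved in Section \ref{sec-4}.
They are applied in Section \ref{sec-5}, which also contains examples. Section \ref{sec-6} is for conclusions,
and Appendix \ref{APP-A} derives a formula for the action density.

\section{Cauchy matrix schemes}\label{sec-2}

We write $|x|^2=|y|^2+|z|^2$ and $\square=\partial_y\partial_{\bar y}+\partial_z\partial_{\bar z}=\frac14\Delta$.
An invertible matrix function $J$ defines a connection by
\[
 D_y=\partial_y+J^{-1}J_y,\qquad D_z=\partial_z+J^{-1}J_z,\qquad
 D_{\bar y}=\partial_{\bar y},\qquad D_{\bar z}=\partial_{\bar z}.
\]
Always $[D_y,D_z]=[D_{\bar y},D_{\bar z}]=0$, and \eqref{SDYM} is the compatibility condition of
\begin{equation}\label{Lax}
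 D_{\bar z}\Psi=\lambda D_y\Psi,\qquad D_{\bar y}\Psi=-\lambda D_z\Psi .
\end{equation}
Two solutions $J$ and $V$ are \emph{gauge equivalent} on a ball if $J=\tilde gVg$ there, where $g$ and $\tilde g$
are invertible, $g$ is holomorphic in $(y,z)$ and $\tilde g$ is antiholomorphic.
If $\Psi$ solves \eqref{Lax} for $V$, then $g^{-1}\Psi$ solves it for $J$.

Holomorphic vector bundles on $\C^2$ are trivial \cite{Grauert}, so every smooth SU($\cN$) SDYM field on $\R^4$ comes
from a regular solution $J$. Such a $J$ is real-analytic \cite{Morrey}, since \eqref{SDYM} is the analytic elliptic
system $\square J=J_{\bar y}J^{-1}J_y+J_{\bar z}J^{-1}J_z$.

\subsection{Sylvester equation with general dispersion relations}\label{sec-2-1}

Let $(\delta,\delta')$ stand for each of the pairs $(\partial_y,\partial_{\bar z})$ and
$(\partial_z,-\partial_{\bar y})$. Let $K,L$ be constant invertible $N\times N$ matrices. We consider smooth
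$N\times\cN$ matrix functions $r,s$ and a smooth $N\times N$ matrix function $M$ such that
\begin{subequations}\label{scheme}
\begin{gather}
 KM-ML=rs^T,\label{Syl}\\
 \delta' r=K\,\delta r,\qquad \delta' s^T=(\delta s^T)L,\qquad
 \delta' M=(\delta M)L+(\delta r)s^T .\label{disp}
\end{gather}
\end{subequations}
If $K$ and $L$ have no common eigenvalue, the last equation follows from the others, because the difference of its
two sides solves $KX-XL=0$. If $K=\diag(k_1,\dots,k_N)$, the $j$-th row of $r$ may be any holomorphic function of
$y+k_j\bar z$ and $z-k_j\bar y$. On a ball where $\det M\ne0$ we define
\begin{equation}\label{WVU}
 W(x,\lambda)=I+s^TM^{-1}(\lambda I-K)^{-1}r,\qquad V=W(x,0),\qquad U=s^TM^{-1}r,
\end{equation}
and call $V$ a \emph{Cauchy matrix solution}. The following facts are known in various forms \cite{LQZ,Li-a,MH}.
We include the short proof.

\begin{proposition}\label{P-W}
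The function $W$ satisfies
\begin{equation}\label{W-eq}
 \delta'W=\lambda\,\delta W-(\delta U)W,
\end{equation}
and
\begin{equation}\label{W-inv}
 \det W=\frac{\det(\lambda I-L)}{\det(\lambda I-K)},\qquad W^{-1}=I-s^T(\lambda I-L)^{-1}M^{-1}r .
\end{equation}
The matrix $V$ solves \eqref{SDYM}, $\det V=\det L/\det K$, and $\Psi=V^{-1}W$ solves \eqref{Lax} for $J=V$.
The product of $\det(\lambda I-K)$ with any minor of $W$ is a polynomial in $\lambda$.
\end{proposition}

\begin{proof}
Put $w=s^TM^{-1}$. By \eqref{Syl}, $K-rw=MLM^{-1}$. The usual formulae for the determinant and the inverse of
$I+w(\lambda I-K)^{-1}r$ then give \eqref{W-inv}. By \eqref{disp},
\[
 \delta'w=(\delta s^T-w\,\delta M)LM^{-1}-w(\delta r)w=(\delta w)(K-rw)-w(\delta r)w=(\delta w)K-(\delta U)w .
\]
Hence $(\delta'-\lambda\delta)W=-(\delta w)r-(\delta U)(W-I)-w\,\delta r=-(\delta U)W$, which is \eqref{W-eq}.
At $\lambda=0$ we get $V_{\bar z}V^{-1}=-U_y$ and $V_{\bar y}V^{-1}=U_z$, so \eqref{SDYM} holds.
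Moreover \eqref{W-eq} becomes $V\delta'\Psi=\lambda\,\delta(V\Psi)$, which is \eqref{Lax}.
Finally, let $W_{AB}$ be the submatrix with rows $A$ and columns $B$, where $A$ and $B$ have equal size.
With $w_A$ the rows $A$ of $w$ and $r_B$ the columns $B$ of $r$,
\[
 \det(\lambda I-K)\det W_{AB}=\det\begin{pmatrix}\lambda I-K&-r_B\\ w_A&I_{AB}\end{pmatrix},
\]
which is a polynomial in $\lambda$.
\end{proof}

The global theory will use only the following features of $V$.

\begin{definition}\label{D-fp}
A solution $V$ of \eqref{SDYM} on a ball, with constant nonzero determinant, is a \emph{finite-pole solution of
degree $N\ge1$} if there are a matrix function $W(x,\lambda)$ and a polynomial $q(\lambda)$ with these properties:
\begin{itemize}
\item[(a)] $q$ has constant coefficients, degree $N$, and $q(0)=1$;
\item[(b)] the product of $q$ with any minor of $W$, of any order, is a polynomial in $\lambda$ with smooth coefficients;
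\item[(c)] $W(x,0)=V$, $W(x,\infty)=I$, and $V^{-1}W$ solves \eqref{Lax} for $J=V$.
\end{itemize}
\end{definition}

By (c), the polynomials in (b) have degree at most $N$. Cauchy matrix solutions are finite-pole solutions of degree
$N$, with $q=\det(I-\lambda K^{-1})$. A monic Darboux polynomial $T(\lambda)$ of degree $m$ built on the vacuum with
constant nonzero spectral parameters \cite{NGO,Li-a} also gives one: take $W=(\lambda-1)^{-m}T$ and $N=m\cN$.

\subsection{Plane-wave solutions}\label{sec-2-2}

Fix an integer $n\ge1$ and a constant matrix $a=\diag(a^{(1)},\dots,a^{(\cN)})$.
Suppose that $r,s,M$ are entire functions of variables $x_m$, $|m|\le n+1$, that satisfy \eqref{Syl} and
\begin{equation}\label{pw}
 r_{x_m}=K^mra,\qquad s^T_{x_m}=-as^TL^m,\qquad M_{x_0}=0,\qquad M_{x_{m+1}}=M_{x_m}L+K^mras^T .
\end{equation}
Then \eqref{disp} holds for each pair $(\delta,\delta')=(\partial_{x_m},\partial_{x_{m+1}})$. Set
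\[
 x_n=y,\qquad x_{n+1}=\bar z,\qquad x_{-n}=(-1)^{n+1}\bar y,\qquad x_{-n-1}=(-1)^nz,
\]
and freeze the other variables. This gives a solution of \eqref{scheme} on $\R^4$, with phase
\[
 \fL(\lambda;x)=\lambda^n(y+\lambda\bar z)+(-1)^n\lambda^{-n-1}(z-\lambda\bar y).
\]
We call the resulting $V$ a \emph{plane-wave solution}. Both schemes of \cite{LQZ} are of this type, for arbitrary
Jordan forms of $K$ and $L$; see the formulae for $M_{x_n}$ in \cite[Sec.~2.3]{LQZ}.
In the symmetric scheme our $M$ is the matrix $C+M$ of that paper.

\section{Positive definiteness in the Hermitian reduction}\label{sec-3}

\subsection{Inertia of $V$}\label{sec-3-1}

The Hermitian reduction of \eqref{scheme} is
\begin{equation}\label{red}
 L=-(K^\dagger)^{-1},\qquad s^T=r^\dagger(K^\dagger)^{-1},\qquad M=M^\dagger .
\end{equation}
The equations for $s$ then follow from those for $r$, and
\begin{equation}\label{Stein}
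 KMK^\dagger+M=rr^\dagger,\qquad V=I-r^\dagger(KMK^\dagger)^{-1}r .
\end{equation}
This contains the reduction of the asymmetric scheme in \cite[Sec.~3.2]{LQZ}, and we also allow $K$ and $L$ to
have common eigenvalues. For a Hermitian matrix $X$, let $\nu_+(X)$ and $\nu_-(X)$ be the numbers of its positive
and negative eigenvalues, and let $\sig X=\nu_+(X)-\nu_-(X)$.

\begin{theorem}\label{T-inertia}
Under \eqref{red}, at every point where $\det M\neq0$,
\[
 \nu_-(V)=\sig M,\qquad \nu_+(V)=\cN-\sig M .
\]
Thus $V$ is positive-definite if and only if $\sig M=0$, and negative-definite if and only if $\sig M=\cN$.
\end{theorem}

\begin{proof}
We use the additivity of inertia under Schur complements \cite{Hay}. Eliminating with either diagonal block and
using \eqref{Stein}, we see that
\[
 \begin{pmatrix}KMK^\dagger&r\\ r^\dagger&I\end{pmatrix}
\]
is congruent both to $\diag(KMK^\dagger,V)$ and to $\diag(-M,I)$.
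Counting negative eigenvalues gives $\nu_-(M)+\nu_-(V)=\nu_+(M)$. The second formula follows since $V$ is invertible.
\end{proof}

\subsection{Domains of positivity}\label{sec-3-2}

By Theorem \ref{T-inertia}, $V$ is never positive-definite for odd $N$. For $N=2$ and any $\cN$, it is
positive-definite exactly where $\det M<0$. If $K=\diag(k_1,k_2)$ with $k_1\bar k_2\ne-1$, and $r$ has nonzero rows
$r_1,r_2$, this condition reads
\[
 \frac{|r_1r_2^\dagger|^2}{(r_1r_1^\dagger)(r_2r_2^\dagger)}>
 \frac{|1+k_1\bar k_2|^2}{(1+|k_1|^2)(1+|k_2|^2)} .
\]
This determines the whole domain sought in \cite[Sec.~3.3.2]{LQZ}. For even $N$ there is no obstruction on bounded sets.

\begin{proposition}\label{P-local}
Let $N\geq 2$ be even, $\cN\ge2$, and let $\Omega\subset\R^4$ be bounded. There is a nonconstant plane-wave
solution of the asymmetric scheme, with $K$ of size $N$, that is smooth and positive-definite on $\Omega$.
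\end{proposition}

\begin{proof}
Take $K=\diag(k_1,\dots,k_N)$ with distinct nonzero entries and $k_i\bar k_j\ne-1$. Take $a$ real with
$a^{(1)}\ne a^{(2)}$. Let $\mathbf 1=(1,\dots,1)^T$, let $\mathbf e_j$ be a coordinate vector, and put
\[
 r=\bigl(e^{a^{(1)}\fL(K;x)}\mathbf 1,\ \varepsilon\,e^{a^{(2)}\fL(K;x)}\mathbf e_j,\ 0,\dots,0\bigr).
\]
Since $\overline{\fL(k;x)}=-\fL(-1/\bar k;x)$, equations \eqref{red} and \eqref{Stein} define a plane-wave solution.

For $\varepsilon=0$ we have $M=\Lambda G\Lambda^\dagger$, where $\Lambda=e^{a^{(1)}\fL(K;x)}$ and
$G=\bigl((1+k_i\bar k_l)^{-1}\bigr)$ is an invertible Cauchy matrix. Then $V=\diag(v,1,\dots,1)$ with
$v=\det V=|\det K|^{-2}>0$. By continuity, $V$ is smooth and positive-definite on $\Omega$ for small real
$\varepsilon$. Its $(1,2)$ entry is
\[
 -\varepsilon\,c_j\,e^{(a^{(2)}-a^{(1)})\fL(k_j;x)}+O(\varepsilon^3),\qquad
 (c_1,\dots,c_N)=\mathbf 1^T(KGK^\dagger)^{-1}.
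\]
This is nonconstant for small $\varepsilon\ne0$ if we choose $j$ with $c_j\ne0$.
\end{proof}

We shall see that $\Omega$ cannot be replaced by $\R^4$.

\section{Growth estimates for the SDYM equation}\label{sec-4}

This section does not use the Cauchy matrix structure. Throughout it, $J$ is a smooth positive-definite Hermitian
solution of \eqref{SDYM} on $\R^4$, of any size.

\subsection{Polynomial wave functions}\label{sec-4-1}

A column vector $P=\sum_{j=0}^NP_j(x)\lambda^j$ solves \eqref{Lax} if and only if
\begin{equation}\label{rec}
 D_{\bar z}P_j=D_yP_{j-1},\qquad D_{\bar y}P_j=-D_zP_{j-1}\qquad(0\le j\le N+1),
\end{equation}
where $P_{-1}=P_{N+1}=0$. This is the twistor equation of valence $N$, coupled to the gauge field.
The first lemma is the standard prolongation argument for such systems.

\begin{lemma}\label{L-extend}
Every smooth solution of \eqref{rec} on a ball $\cB$ extends to a real-analytic solution on $\R^4$.
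\end{lemma}

\begin{proof}
Consider a derivative of $P_j$ of order $N+1$. We work modulo derivatives of order at most $N$, with coefficients
that are real-analytic on $\R^4$. By \eqref{rec}, a barred derivative can be traded for an unbarred one while $j$
is lowered by one, and an unbarred derivative for a barred one while $j$ is raised by one. Our derivative
contains at least $j+1$ barred or at least $N-j+1$ unbarred factors. It therefore reduces to a derivative of
$P_{-1}=0$ or of $P_{N+1}=0$.

So the vector $\mathbf p$ of all derivatives of $P_0,\dots,P_N$ of order at most $N$ satisfies
$d\mathbf p=\Gamma\mathbf p$ on $\cB$, where $\Gamma$ is a matrix of one-forms that is real-analytic on $\R^4$.
Solve this linear equation along the rays from the centre of $\cB$. The result is real-analytic on $\R^4$ and
agrees with $\mathbf p$ on $\cB$. Its components of order zero satisfy \eqref{rec} everywhere by the identity theorem.
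\end{proof}

The next lemma rests on a refined Kato inequality; see \cite{Branson,CGH} for the general theory of these.
We prove the case we need directly. Let $(u,v)_J=v^\dagger Ju$, so that
\[
 \partial_y(u,v)_J=(D_yu,v)_J+(u,D_{\bar y}v)_J,
\]
and likewise for the other three derivatives.

\begin{lemma}\label{L-Kato}
Let $P$ solve \eqref{rec} on $\R^4$, with $N\ge1$, and let $\varphi=\sum_{j=0}^Nj!\,(N-j)!\,\|P_j\|_J^2$.
Then $(1+\varphi)^{-1/N}$ is superharmonic, and there is a constant $C$ such that
\begin{equation}\label{P-bound}
 P_0^\dagger JP_0\le C(1+|x|)^{2N}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j\le N-1$ put
\begin{align*}
 X_j&=D_yP_j=D_{\bar z}P_{j+1},& A_j&=(N-j)P_j,\\
 Y_j&=D_zP_j=-D_{\bar y}P_{j+1},& B_j&=(j+1)P_{j+1}.
\end{align*}
The remaining first derivatives, $D_yP_N$, $D_zP_N$, $D_{\bar y}P_0$ and $D_{\bar z}P_0$, vanish.
Give such $N$-tuples the inner product $(X,A)=\sum_j j!\,(N-1-j)!\,(X_j,A_j)_J$. Then
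\begin{equation}\label{grad}
 \varphi_y=(X,A)-(B,Y),\qquad \overline{\varphi_z}=(X,B)+(A,Y),\qquad \|A\|^2+\|B\|^2=N\varphi .
\end{equation}
By \eqref{rec},
\begin{align*}
 (D_{\bar y}D_y+D_{\bar z}D_z)P_j&=[D_{\bar y},D_{\bar z}]P_{j+1}=0,\\
 (D_yD_{\bar y}+D_zD_{\bar z})P_j&=[D_z,D_y]P_{j-1}=0 .
\end{align*}
Hence $\square\|P_j\|_J^2$ is the sum of the squared norms of the four first derivatives of $P_j$.
Since $j!\,(N-j)!+(j+1)!\,(N-1-j)!=(N+1)\,j!\,(N-1-j)!$, we obtain
\begin{equation}\label{box}
 \square\varphi=(N+1)\bigl(\|X\|^2+\|Y\|^2\bigr).
\end{equation}

Now give pairs of $N$-tuples the inner product $\langle[u,v],[u',v']\rangle=(u,u')+(v',v)$, with scalars acting on
the second entry by their conjugates. By \eqref{grad}, $\varphi_y$ and $\overline{\varphi_z}$ are the inner
products of $[X,Y]$ with $[A,-B]$ and with $[B,A]$. These two vectors are orthogonal, and each has squared norm
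$N\varphi$. Bessel's inequality and \eqref{box} give
\[
 |\varphi_y|^2+|\varphi_z|^2\le N\varphi\bigl(\|X\|^2+\|Y\|^2\bigr)\le\frac{N}{N+1}(1+\varphi)\,\square\varphi .
\]
This says that $\square\psi\le0$ for $\psi=(1+\varphi)^{-1/N}$.

Let $c>0$ be the minimum of $\psi$ on the unit sphere. The function $\psi-c|x|^{-2}$ is superharmonic for $|x|>1$,
is nonnegative on $|x|=1$, and has nonnegative lower limit at infinity. So $\psi\ge c|x|^{-2}$ for $|x|\ge1$,
and \eqref{P-bound} follows.
\end{proof}

\subsection{Action density}\label{sec-4-2}

Write $(z_1,z_2)=(y,z)$, $\theta_j=J^{-1}\partial_jJ$ and $F_{j\bar k}=\partial_{\bar k}\theta_j$.
Equation \eqref{SDYM} is equivalent to $F_{1\bar1}+F_{2\bar2}=0$. The matrix $F_{k\bar j}$ is the adjoint of
$F_{j\bar k}$ with respect to $(\cdot,\cdot)_J$, so
\[
 \mathfrak e=\sum_{j,k}\tr(F_{j\bar k}F_{k\bar j})\ge0,\qquad
 Q(J)=\frac1{2\pi^2}\int_{\R^4}\mathfrak e\,d^4x\in[0,\infty].
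\]
The density $\mathfrak e$ is gauge invariant. The curvature $F=\bar\partial(J^{-1}\partial J)$ satisfies
$\tr F\wedge F=4\mathfrak e\,d^4x$, so $8\pi^2Q$ is the Yang--Mills action.
By Uhlenbeck's theorem \cite{Uhl}, a regular SU($\cN$) solution with $Q<\infty$ defines a connection that extends
smoothly to a bundle over $S^4$. It is then an \emph{instanton}, and $Q$ is an integer, its instanton number.

Let $S=\log J$ and $f=\tr S^2$, and define
\begin{equation}\label{R}
 Z_j(u)=e^{-uS/2}(\partial_jS)e^{uS/2},\qquad
 R_{j\bar k}=\int_0^1(1-u)\tr\bigl(Z_j(u)Z_k(u)^\dagger\bigr)\,du .
\end{equation}
The $2\times2$ matrix $R$ is positive semi-definite. It represents a Bott--Chern form \cite{BC,Don,Sim}, which
means that
\begin{equation}\label{BC}
 \mathfrak e=2\bigl(\partial_1\partial_{\bar1}R_{2\bar2}+\partial_2\partial_{\bar2}R_{1\bar1}
 -\partial_1\partial_{\bar2}R_{2\bar1}-\partial_2\partial_{\bar1}R_{1\bar2}\bigr).
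\end{equation}
This is derived in Appendix \ref{APP-A}. We split the trace of $R$ into two nonnegative parts,
\[
 R_\parallel=|x|^{-2}\sum_{j,k}z_j\bar z_kR_{j\bar k},\qquad R_\perp=\tr R-R_\parallel .
\]
With $\rho=e^t$, set
\[
 E(t)=\frac1{2\pi^2}\int_{|x|<\rho}\mathfrak e\,d^4x,\qquad
 \alpha(t)=\rho^2\langle R_\perp\rangle_\rho,\qquad
 \beta(t)=\rho^2\langle R_\parallel\rangle_\rho,\qquad
 \Phi(t)=\langle f\rangle_\rho .
\]

\begin{lemma}\label{L-ODE}
The function $\Phi$ is nondecreasing, and
\begin{equation}\label{ODE}
 \alpha'=2(E+\beta),\qquad \Phi''+2\Phi'\ge8(\alpha+\beta),\qquad \Phi'^{\,2}\le32\,\Phi\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(t)$ be smooth, constant near $-\infty$ and zero near $+\infty$, and view it as a function of $x$ through
$t=\log|x|$. At the point $(\rho,0)$ we have
\[
 \chi_{1\bar1}=\frac{\chi''}{4\rho^2},\qquad \chi_{2\bar2}=\frac{\chi'}{2\rho^2},\qquad
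 \chi_{1\bar2}=\chi_{2\bar1}=0,\qquad R_{1\bar1}=R_\parallel,\qquad R_{2\bar2}=R_\perp .
\]
Multiply \eqref{BC} by $\chi$ and integrate by parts. The resulting integrand does not depend on the choice of
unitary coordinates, so
\[
 -\int\chi'E\,dt=\frac1{2\pi^2}\int\chi\,\mathfrak e\,d^4x=\int\Bigl(\frac12\chi''\alpha+\chi'\beta\Bigr)dt .
\]
As $\chi'$ is an arbitrary test function, the first relation follows.

Next, $\theta_j=\int_0^1e^{-uS}(\partial_jS)e^{uS}du$, which gives
$\partial_jf=2\tr(S\,\partial_jS)=2\tr(S\theta_j)$. Using $\sum_j\partial_{\bar j}\theta_j=0$ we find
\[
 \square f=2\sum_j\tr(\theta_j\,\partial_{\bar j}S)=2\int_0^1\sum_j\tr(Z_jZ_j^\dagger)\,du\ge2\tr R .
\]
Thus $f$ is subharmonic and $\Phi$ is nondecreasing. The second relation follows from
$4\rho^2\langle\square f\rangle_\rho=\Phi''+2\Phi'$.

Finally, $\partial_jf=2\tr(SZ_j(u))$ for every $u$. With $Z=\rho^{-1}\sum_jz_jZ_j$ this gives
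$\partial_tf=4\rho\,\mathrm{Re}\tr(SZ)$, and so $(\partial_tf)^2\le16\rho^2f\tr(ZZ^\dagger)$.
Integrating against $(1-u)\,du$ yields $(\partial_tf)^2\le32\rho^2fR_\parallel$.
The Cauchy--Schwarz inequality on the sphere now gives the third relation.
\end{proof}

\subsection{Bound for the action}\label{sec-4-3}

Define the growth rate
\[
 \gamma(J)=\liminf_{t\to\infty}\frac{\Phi(t)}{t^2}
 =\liminf_{\rho\to\infty}\frac{\langle\tr(\log J)^2\rangle_\rho}{(\log\rho)^2}.
\]

\begin{theorem}\label{T-growth}
Every smooth positive-definite Hermitian solution $J$ of \eqref{SDYM} on $\R^4$ satisfies
\[
 Q(J)\le\tfrac18\,\gamma(J).
\]
In particular, if $J$ and $J^{-1}$ grow at most polynomially, then the action is finite.
\end{theorem}

\begin{proof}
We may assume that $\gamma=\gamma(J)$ is finite and that $J\not\equiv I$. Fix any $t_0$ so large that
$\Phi(t_0)>0$, and put $E_0=E(t_0)$. For $t\ge t_0$ the function $\sigma=\sqrt\Phi$ is smooth, and the third
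relation in \eqref{ODE} reads $\beta\ge\sigma'^2/8$. Since $\alpha(t_0)\ge0$ and $E$ is nondecreasing, the first
relation gives
\begin{align*}
 \alpha(t)&\ge2E_0(t-t_0)+\frac14\int_{t_0}^t\sigma'^2\\
 &\ge2E_0(t-t_0)+\frac{(\sigma(t)-\sigma(t_0))^2}{4(t-t_0)}
 \ \ge\ \Bigl(2E_0+\frac\gamma4-o(1)\Bigr)t
\end{align*}
as $t\to\infty$. Insert this in the second relation and integrate once:
\[
 \Phi'+2\Phi\ge\bigl(8E_0+\gamma-o(1)\bigr)t^2 .
\]
Multiplying by $e^{2t}$ and integrating again, we get $\Phi\ge\bigl(4E_0+\gamma/2-o(1)\bigr)t^2$.
Therefore $\gamma\ge4E_0+\gamma/2$, that is, $E_0\le\gamma/8$. Now let $t_0\to\infty$.
\end{proof}

\begin{remark}
Since $Q$ is an integer when it is finite, a regular SU($\cN$) solution with $\gamma(J)<8$ is flat.
For $\cN=2$ this is the case if $\|J\|=O(|x|^b)$ with $b<2$. Section \ref{sec-5-3} shows that these thresholds
are sharp. Theorem \ref{T-growth} is in the spirit of the Chern--Levine--Nirenberg inequalities \cite{CLN}.
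Finiteness of the action was known for certain Hermitian--Einstein metrics that are boundedly equivalent to a
reference metric with square-integrable curvature \cite[Sec.~2.4.3]{Moch}. Here $J$ may be unbounded.
\end{remark}

\section{Regular solutions on $\R^4$}\label{sec-5}

\subsection{Finite-pole solutions}\label{sec-5-1}

We can now prove the main result. The solution $V$ in it is not assumed to be Hermitian.

\begin{theorem}\label{T-rigid}
Let $V$ be a finite-pole solution of degree $N$ on a ball $\cB$, for example a Cauchy matrix solution with $K$ of
size $N$. Suppose that $V$ is gauge equivalent on $\cB$ to a regular SU($\cN$) solution $J$. Then:
\begin{itemize}
\item[(1)] $J$ is an instanton, and $Q(J)\le N^2$;
\item[(2)] $V$ extends real-analytically to $\R^4$, and $V$ and the coefficients of $qW$ are rational functions of
$(y,\bar y,z,\bar z)$.
\end{itemize}
\end{theorem}

\begin{proof}
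\emph{Step 1: extension.} Write $J=\tilde gVg$ on $\cB$. Since $\det J$ and $\det V$ are constant, $\det g$ is both
holomorphic and antiholomorphic, hence constant. The matrix
\[
 P=q\,g^{-1}V^{-1}W=\sum_{j=0}^NP_j\lambda^j
\]
solves \eqref{Lax} for $J$, so its columns extend to $\R^4$ by Lemma \ref{L-extend}.
By \eqref{rec}, $P_0$ is an entire function of $(y,z)$. It equals $g^{-1}$ on $\cB$, so its determinant is a
nonzero constant. Consequently, for a suitable constant $c>0$,
\[
 H=c\,P_0^\dagger JP_0
\]
is a regular SU($\cN$) solution, and $Q(H)=Q(J)$. If $q_N$ is the leading coefficient of $q$, then on $\cB$
\begin{equation}\label{VW}
 V^{-1}=q_N^{-1}P_0^{-1}P_N,\qquad qW=VP_0^{-1}P .
\end{equation}
The first formula extends $V^{-1}$ real-analytically to $\R^4$. The determinant stays constant, so $V$ extends too.

\emph{Step 2: the action.} For $1\le p\le\cN$, the exterior power $\wedge^pJ$ is again a positive-definite solution
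of \eqref{SDYM}. The matrix $q\,{\wedge^p}(g^{-1}V^{-1}W)$ solves \eqref{Lax} for $\wedge^pJ$ on $\cB$.
By Definition \ref{D-fp} it is a polynomial in $\lambda$ of degree at most $N$. Its columns extend by Lemma
\ref{L-extend}, and the constant term of the extension is $\wedge^pP_0$ by analyticity.
Applying Lemma \ref{L-Kato} to each column, we get
\[
 \tr\wedge^pH\le C(1+|x|)^{2N}\qquad(1\le p\le\cN).
\]
At a given point, take $p$ to be the number of positive eigenvalues of $\log H$. We see that their sum is at most
$2N\log(1+|x|)+C'$, with $C'$ independent of $x$. Since $\tr\log H=0$, the same bound holds for the sum of the
absolute values of the negative eigenvalues. Hence
\[
 \tr(\log H)^2\le2\bigl(2N\log(1+|x|)+C'\bigr)^2 ,
\]
and $\gamma(H)\le8N^2$. Theorem \ref{T-growth} gives $Q(J)=Q(H)\le N^2$, which proves (1).

\emph{Step 3: rationality.} The map
\begin{equation}\label{twistor}
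 (x,\lambda)\mapsto[\,y+\lambda\bar z:z-\lambda\bar y:1:\lambda\,]
\end{equation}
identifies $\R^4\times\CP^1$ with $\CP^3\setminus\ell_\infty$, where $\ell_\infty$ is a line.
By (1), the connection extends to $S^4$. The Atiyah--Ward correspondence \cite{AW,AHS} makes its pull-back a
holomorphic bundle $\cE$ on $\CP^3$. Over $\R^4\times\CP^1$ this is the product bundle, with holomorphic structure
given by $D_{\bar z}-\lambda D_y$, $D_{\bar y}+\lambda D_z$ and $\partial_{\bar\lambda}$.
The columns of $P$ are therefore holomorphic sections of $\cE(N)$ on $\CP^3\setminus\ell_\infty$.
They extend across $\ell_\infty$ by Hartogs' theorem. By Serre's theorem \cite{Serre}, $\cE$ and these sections
are algebraic.

Treating $y,\bar y,z,\bar z$ as independent, \eqref{twistor} defines an algebraic family of lines
$\C^4\times\CP^1\to\CP^3$. The bundle $\cE$ is trivial on the lines with $x\in\R^4$. By semicontinuity and base
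change \cite[Sec.~III.12]{Har}, there is a nonempty Zariski open set $O\subset\C^4$ such that the pull-back of $\cE$
to $O\times\CP^1$ has an algebraic frame. In this frame $P$ is a polynomial in $\lambda$ whose coefficients are
rational in $x$. For $x\in O\cap\R^4$, the change from this frame to the product frame is holomorphic in
$\lambda\in\CP^1$, hence independent of $\lambda$. It therefore cancels from $P_0^{-1}P_j$.
As $O\cap\R^4$ is dense in $\R^4$, all $P_0^{-1}P_j$ are rational, and (2) follows from \eqref{VW}.
\end{proof}

A nonnegative continuous function that is periodic and integrable on $\R^4$ vanishes. This gives the following.

\begin{corollary}\label{C-periodic}
Let $J$ be a regular SU($\cN$) solution that is gauge equivalent on some ball to a finite-pole solution.
If its action density is invariant under a nonzero translation, then $J$ is flat.
\end{corollary}

This applies to monopoles, to calorons, and to the three-dimensional system of Manakov and Zakharov \cite{MZ} in
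the form used in \cite[App.~B]{LQZ}.

\subsection{Plane-wave solutions}\label{sec-5-2}

\begin{theorem}\label{T-plane}
If a plane-wave solution $V$ is gauge equivalent on some ball to a regular SU($\cN$) solution, then $V$ is constant.
\end{theorem}

\begin{proof}
Let $\cB$ be the ball, on which $\det M\ne0$, and let $x^0$ be its centre. Put
\[
 B_m=(W_{x_m}-\lambda^mWa)W^{-1}.
\]
By \eqref{pw}, $W_{x_0}=Wa-aW$, so $B_0=-a$. The derivation of \eqref{W-eq} applies to each pair
$(\partial_{x_m},\partial_{x_{m+1}})$ and gives $B_{m+1}=\lambda B_m-U_{x_m}$.
Hence every $B_m$, for either sign of $m$, is a Laurent polynomial in $\lambda$. Consider
\[
 \Xi(x,\lambda)=W(x,\lambda)\,e^{-a\fL(\lambda;x-x^0)}\,W(x^0,\lambda)^{-1}.
\]
Along the segment from $x^0$ to $x\in\cB$, it solves a linear ordinary differential equation with initial value $I$.
The coefficient of this equation is a linear combination of $B_{\pm n}$ and $B_{\pm(n+1)}$.
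So $\Xi$ extends holomorphically to all $\lambda\in\C\setminus\{0\}$.

Let $\Pi_\mu$ be the spectral projections of $a$, where $\mu$ runs over its distinct eigenvalues. Then
\[
 \Xi=\sum_\mu e^{-\mu\fL(\lambda;x-x^0)}\,T_\mu,\qquad T_\mu=W(x,\lambda)\,\Pi_\mu\,W(x^0,\lambda)^{-1}.
\]
By \eqref{WVU} and \eqref{W-inv}, $T_\mu$ is rational in $\lambda$ and equals $\Pi_\mu$ at $\lambda=\infty$.
Its only possible poles are the eigenvalues of $K$ and $L$. Let $k\ne0$ be one of them.
By Theorem \ref{T-rigid}(2), each Laurent coefficient at $\lambda=k$ of the $\mu$-th summand is
$e^{-\mu\fL(k;x-x^0)}$ times a rational function of $x$.

The linear form $\fL(k;\cdot)$ is nonzero, so the forms $\mu\fL(k;\cdot)$ are distinct. Their exponentials are
therefore linearly independent over the rational functions. Since $\Xi$ has no pole at $k$, no summand has one,
and so $T_\mu$ has none. Thus $T_\mu$ is holomorphic on $\CP^1$, and $T_\mu=\Pi_\mu$. Summing over $\mu$ gives
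$W(x,\lambda)=W(x^0,\lambda)$ on $\cB$. Since $(\det M)V$ is real-analytic on $\R^4$, $V$ is constant wherever it
is defined.
\end{proof}

\begin{corollary}\label{C-sing}
Let $V$ be a nonconstant Hermitian plane-wave solution that is positive- or negative-definite at one point.
Then $\det M$ vanishes somewhere in $\R^4$, and $V$ has no smooth extension to $\R^4$.
\end{corollary}

\begin{proof}
The set where $\det M\ne0$ is dense. A smooth extension would therefore be a Hermitian solution with constant
nonzero determinant, hence definite everywhere. A constant multiple of it would be a regular SU($\cN$) solution,
contrary to Theorem \ref{T-plane}.
\end{proof}

Thus the singularities met in \cite[Secs.~3.3.2 and 4.3]{LQZ} occur for every $N$ and $\cN$ as soon as a nonconstant
$V$ is definite somewhere. By Theorem \ref{T-plane}, no gauge transformation removes them.

\subsection{Examples}\label{sec-5-3}

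Regular Cauchy matrix solutions do exist when the data are not plane waves. Take $N=\cN=2$ and
\[
 K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 r=\begin{pmatrix}y&z\\ \bar z&-\bar y\end{pmatrix},\qquad
 M=\begin{pmatrix}1+|x|^2&0\\0&-1\end{pmatrix},
\]
with $L$ and $s$ given by \eqref{red}. We have $r_{\bar z}=Kr_y$, $r_{\bar y}=-Kr_z$ and
\[
 KMK^\dagger+M=|x|^2I=rr^\dagger,\qquad
 M_{\bar z}K^\dagger+M_y=r_yr^\dagger,\qquad M_z-M_{\bar y}K^\dagger=r_zr^\dagger ,
\]
so \eqref{scheme} holds. Here $\sig M=0$ everywhere, and
\begin{equation}\label{one}
 V=I+r^\dagger\diag\bigl(1,-(1+|x|^2)^{-1}\bigr)\,r
\end{equation}
has eigenvalues $(1+|x|^2)^{\pm1}$. It is a regular SU(2) solution with $\gamma(V)=8$.
Its second-order Taylor expansion gives $\mathfrak e(0)=12$, so $0<Q(V)\le1$ by Theorem \ref{T-growth}.
Hence $Q(V)=1$. This is the familiar one-instanton \cite{BPST}, which Belavin and Zakharov \cite{BZ} obtained from
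a rational wave function. It attains equality in \eqref{intro-ineq}.

Let $V_m$ be the $m$-th symmetric power of \eqref{one}, in an orthonormal basis. It is a regular SU($m+1$) solution
with eigenvalues $(1+|x|^2)^{m-2j}$, $0\le j\le m$. Passing to this representation multiplies the trace form on
$\mathfrak{sl}_2$ by $m(m+1)(m+2)/6$, so
\[
 Q(V_m)=\frac{m(m+1)(m+2)}6=\frac18\,\gamma(V_m).
\]
Thus Theorem \ref{T-growth} is sharp for every $\cN\ge2$.

These examples also test the bound in Theorem \ref{T-rigid}. The function $W$ belonging to \eqref{one} has
determinant one and at most simple poles, at $\lambda=\pm1$. Its local Smith form at a pole is
$\diag(\zeta^{-1},\zeta)$, where $\zeta=\lambda\mp1$. The minors of its $m$-th symmetric power therefore have poles
of order at most $\sum_j\max(m-2j,0)=\lfloor(m+1)^2/4\rfloor$. So $V_m$ is a finite-pole solution of degree
$N=2\lfloor(m+1)^2/4\rfloor$, and $Q(V_m)\sim\frac{\sqrt2}3N^{3/2}$ as $m\to\infty$.

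\section{Concluding remarks}\label{sec-6}

We have determined the inertia of the Cauchy matrix solutions in the Hermitian reduction, for all $N$ and $\cN$.
For even $N$, nonconstant plane-wave solutions can be positive-definite on any prescribed bounded set, but never on
all of $\R^4$. More generally, whatever free functions are used, the only regular SU($\cN$) fields that a
finite-pole solution can describe are instantons, of charge at most $N^2$. Inequality \eqref{intro-ineq} applies
beyond this class. For instance, the Yang matrix of a regular field of infinite action cannot have polynomial growth
in any gauge in which it is a regular SU($\cN$) solution.

We do not know whether the bound $N^2$ has the optimal order. By Section \ref{sec-5-3}, the best exponent for
finite-pole solutions of unrestricted size lies between $3/2$ and $2$. Our results also assume that the poles of the
wave function do not depend on $x$ and that the seed solution is the vacuum. Moving poles and other seeds are not
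covered.

\appendix
\section{Derivation of formula \eqref{BC}}\label{APP-A}

We follow the usual transgression argument \cite{BC,Don}. For $0\le u\le1$ let
\[
 \theta^u=e^{-uS}\partial e^{uS}=\int_0^ue^{-vS}(\partial S)e^{vS}\,dv,\qquad F^u=\bar\partial\theta^u ,
\]
so that $F^0=0$ and $F^1=F$. We have $\frac{d}{du}\theta^u=\partial S+[\theta^u,S]$, and the Bianchi identities
$\bar\partial F^u=0$ and $\partial F^u+[\theta^u,F^u]=0$ hold. Therefore
\[
 \frac d{du}\tr(F^u\wedge F^u)=2\,\bar\partial\tr\Bigl(\frac{d\theta^u}{du}\wedge F^u\Bigr)
 =2\,\bar\partial\partial\tr(SF^u).
\]
Now $\tr(SF^u)=\bar\partial\tr(S\theta^u)+\tr(\theta^u\wedge\bar\partial S)$, and $\bar\partial\partial$ annihilates
the first term. By \eqref{R},
\[
 \int_0^1\tr(\theta^u\wedge\bar\partial S)\,du
 =\int_0^1(1-v)\tr\bigl(e^{-vS}(\partial S)e^{vS}\wedge\bar\partial S\bigr)\,dv
 =\sum_{j,k}R_{j\bar k}\,dz_j\wedge d\bar z_k .
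\]
Integrating over $u$, and using $dz_1\wedge d\bar z_1\wedge dz_2\wedge d\bar z_2=-4\,d^4x$, we obtain
\[
 \tr F\wedge F=8\bigl(\partial_1\partial_{\bar1}R_{2\bar2}+\partial_2\partial_{\bar2}R_{1\bar1}
 -\partial_1\partial_{\bar2}R_{2\bar1}-\partial_2\partial_{\bar1}R_{1\bar2}\bigr)\,d^4x .
\]
On the other hand, since $F_{2\bar2}=-F_{1\bar1}$,
\[
 \tr F\wedge F=-8\tr\bigl(F_{1\bar1}F_{2\bar2}-F_{1\bar2}F_{2\bar1}\bigr)\,d^4x=4\mathfrak e\,d^4x .
\]
Comparing the two expressions gives \eqref{BC}.

\begin{thebibliography}{99}
\small

\bibitem{AHS} M.F. Atiyah, N.J. Hitchin, I.M. Singer, Self-duality in four-dimensional Riemannian geometry,
Proc. R. Soc. Lond. A 362 (1978) 425--461.

\bibitem{AW} M.F. Atiyah, R.S. Ward, Instantons and algebraic geometry, Commun. Math. Phys. 55 (1977) 117--124.

\bibitem{BPST} A.A. Belavin, A.M. Polyakov, A.S. Schwartz, Yu.S. Tyupkin, Pseudoparticle solutions of the
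Yang--Mills equations, Phys. Lett. B 59 (1975) 85--87.

\bibitem{BZ} A.A. Belavin, V.E. Zakharov, Yang--Mills equations as inverse scattering problem,
Phys. Lett. B 73 (1978) 53--57.

\bibitem{BC} R. Bott, S.S. Chern, Hermitian vector bundles and the equidistribution of the zeroes of their
holomorphic sections, Acta Math. 114 (1965) 71--112.

\bibitem{Branson} T. Branson, Kato constants in Riemannian geometry, Math. Res. Lett. 7 (2000) 245--261.

\bibitem{BFNY} Y. Brihaye, D.B. Fairlie, J. Nuyts, R.G. Yates, Properties of the self dual equations for an
SU($n$) gauge theory, J. Math. Phys. 19 (1978) 2528--2532.

\bibitem{CGH} D.M.J. Calderbank, P. Gauduchon, M. Herzlich, Refined Kato inequalities and conformal weights in
Riemannian geometry, J. Funct. Anal. 173 (2000) 214--255.

\bibitem{CLN} S.S. Chern, H.I. Levine, L. Nirenberg, Intrinsic norms on a complex manifold, in: Global Analysis,
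Univ. Tokyo Press, 1969, 119--139.

\bibitem{Don} S.K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable
vector bundles, Proc. London Math. Soc. 50 (1985) 1--26.

\bibitem{Grauert} H. Grauert, Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen,
Math. Ann. 135 (1958) 263--273.

\bibitem{HH} M. Hamanaka, S.-C. Huang, New soliton solutions of anti-self-dual Yang--Mills equations,
J. High Energy Phys. 10 (2020) 101; arXiv:2004.09248.

\bibitem{Har} R. Hartshorne, Algebraic Geometry, Springer, New York, 1977.

\bibitem{Hay} E.V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix,
Linear Algebra Appl. 1 (1968) 73--81.

\bibitem{Li-a} S. Li, On equivalence between solution structures of the anti-self-dual Yang--Mills equations,
arXiv:2610.14469.

\bibitem{Li-b} S. Li, Darboux transformation for the ASDYM equations: Solitons and instantons, arXiv:2611.30433.

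\bibitem{LQYZ} S. Li, C. Qu, X. Yi, D.-J. Zhang, Cauchy matrix approach to the SU(2) self-dual Yang--Mills
equation, Stud. Appl. Math. 148 (2022) 1703--1721; arXiv:2112.06408.

\bibitem{LQZ} S. Li, C. Qu, D.-J. Zhang, Solutions to the SU($\cN$) self-dual Yang--Mills equation,
Physica D 453 (2023) 133828; arXiv:2211.08574.

\bibitem{LZ} S. Li, D.-J. Zhang, Direct linearization of the SU(2) anti-self-dual Yang--Mills equation in various
spaces, arXiv:2403.06055.

\bibitem{MZ} S.V. Manakov, V.E. Zakharov, Three-dimensional model of relativistic-invariant field theory,
integrable by the inverse scattering transform, Lett. Math. Phys. 5 (1981) 247--253.

\bibitem{McL} T. McLoughlin, Classical solitons in anti-self-dual Yang--Mills theory, arXiv:2610.27074.

\bibitem{Moch} T. Mochizuki, Kobayashi--Hitchin correspondence for analytically stable bundles, arXiv:1712.08978.

\bibitem{Morrey} C.B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial
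differential equations. I, Amer. J. Math. 80 (1958) 198--218.

\bibitem{MH} F. M\"uller-Hoissen, Fr\"olicher--Nijenhuis geometry and integrable matrix PDE systems,
arXiv:2409.01328.

\bibitem{NGO} J.J.C. Nimmo, C.R. Gilson, Y. Ohta, Applications of Darboux transformations to the self-dual
Yang--Mills equations, Theor. Math. Phys. 122 (2000) 239--246.

\bibitem{Serre} J.-P. Serre, G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique,
Ann. Inst. Fourier 6 (1956) 1--42.

\bibitem{Sim} C.T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to
uniformization, J. Amer. Math. Soc. 1 (1988) 867--918.

\bibitem{Uhl} K.K. Uhlenbeck, Removable singularities in Yang--Mills fields, Commun. Math. Phys. 83 (1982) 11--29.

\bibitem{Yang} C.N. Yang, Condition of self-duality for SU(2) gauge fields on Euclidean four-dimensional space,
Phys. Rev. Lett. 38 (1977) 1377--1379.

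\end{thebibliography}

\end{document}
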